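\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsu}{{\mathfrak{su}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
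\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\U}{{\rm U}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Curvature-Adapted Submanifolds]{Curvature-Adapted Submanifolds and Hermann Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches and Thorbergsson proved that the orbits of Hermann actions are curvature-adapted. We prove a local converse: a submanifold of a symmetric space of compact type with a generic normal vector at each point is curvature-adapted if and only if it is locally invariant under a Hermann action. In an irreducible space only finitely many types of directions fail to be generic, and the converse is false for each of them. We then classify all curvature-adapted isoparametric submanifolds with flat sections in irreducible spaces of compact type. As an application, we prove a conjecture of Murphy for the Cayley projective plane and disprove it for the Cayley hyperbolic plane.
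\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

A normal vector $\xi$ of a submanifold $N$ determines two symmetric operators, the shape operator $A_\xi$ and the curvature operator $R_\xi=R(\cdot,\xi)\xi$. One calls $N$ {\it curvature-adapted} if $R_\xi$ always preserves the tangent space and commutes there with $A_\xi$ \cite{BV}. Our submanifolds are smooth, connected, immersed and of positive codimension. They need not be complete.

Unless stated otherwise, $M=G/K$ is a symmetric space of compact type. A {\it Hermann action} is the action of a connected subgroup $H\subset G$ which is {\it symmetric}, meaning that $\fh$ is the fixed point algebra of an involution of $\fg$. The main theorem of Goertsches and Thorbergsson \cite{GT} says that its orbits are curvature-adapted. Their principal curvatures are by now known in detail \cite{Ohno}. Our aim is to show that this property essentially characterizes Hermann actions.

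We call $N$ {\it locally $H$-invariant} if the Killing fields in $\fh$ are tangent to $N$. We call $\xi\in T_pM\subset\fg$ {\it special} if, on some simple ideal of $\fg$ and for some $\lambda>0$, the eigenvalues of $\ad_\xi$ are among $0,\pm i\lambda,\pm2i\lambda$, with $2i\lambda$ of multiplicity at most one. Otherwise $\xi$ is {\it generic}. If $M$ is irreducible, the special vectors tangent to a maximal flat lie on finitely many lines. Section \ref{sec_main} contains the proof of our main theorem.

\begin{ThmA}
If $H\subset G$ is symmetric, every locally $H$-invariant submanifold of $M$ is curvature-adapted. Conversely, a curvature-adapted submanifold which has a generic normal vector at each point is locally $H$-invariant for a unique symmetric subgroup $H$.
\end{ThmA}

Nothing is assumed about the codimension, the normal bundle or the principal curvatures. The converse was known in $\HH P^n$, by Berndt \cite{Berndt} and Berndt and Vanhecke \cite{BV}. Murphy \cite{Murphy} obtained it for complete hypersurfaces of $\OO P^2$ with constant principal curvatures. The closest result in higher rank is due to Koike \cite{Koike}. It concerns complete analytic isoparametric hypersurfaces in spaces of noncompact type, under a condition on their focal points at infinity.

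In Sections \ref{sec_generic} to \ref{sec_special}, we remove the hypothesis on the normal vectors for isoparametric submanifolds with flat sections. This class contains all isoparametric hypersurfaces and all equifocal submanifolds \cite{HLO}. We write $Q^n\subset\C P^{n+1}$ for the complex quadric.

\begin{ThmB}
Let $M$ be irreducible and simply connected. Up to isometries of $M$, the curvature-adapted isoparametric submanifolds with flat sections are exactly the open parts of the following:
\begin{enumerate}
\item the orbits of maximal dimension of Hermann actions;
\item the isoparametric hypersurfaces of spheres;
\item the tubes around $\C P^1\times\C P^{k-1}\subset\C P^{2k-1}$, $G_2(\C^5)\subset\C P^9$ and $\SO(10)/\U(5)\subset\C P^{15}$;
\item the orbits of codimension one of $\Sp(1)\Sp(k)$ on $Q^{4k-2}$, $k\ge2$, and of $\Spin(9)$ on $Q^{14}$;
\item the preimages of the hypersurfaces in \emph{(2)--(4)} under the projections $\Spin(n+1)\to S^n$, $\SU(n+1)\to\C P^n$ and $\Spin(n+2)\to Q^n$.
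\end{enumerate}
\end{ThmB}

For $\C P^n$ this is Kimura's theorem \cite{Kimura}, which we use. For complete submanifolds of codimension at least two, it follows from the work of Christ \cite{Christ} and Kollross \cite{Kollross}. The main new case is that of hypersurfaces in spaces of higher rank, where Ge, Qian and Tang \cite{GQT} had shown that the compact examples have finitely many diffeomorphism types. We do not classify the isoparametric hypersurfaces with special normals in reducible spaces.

In Section \ref{sec_appl}, we prove Murphy's conjecture \cite{Murphy} for $\OO P^2$. We also classify the Hopf hypersurfaces of $Q^n$ with constant principal curvatures, a problem posed and solved for at most five principal curvatures by Li, Tamaru and Yao \cite{LTY}, and we answer a question of Morimoto \cite{Morimoto}.

Section \ref{sec_noncompact} carries Theorem A over to the noncompact type under Koike's condition at infinity. For hypersurfaces of $\HH H^n$ and $\OO H^2$ we remove that condition, and find examples with nonconstant principal curvatures. Finally, Section \ref{sec_example} shows that in an irreducible space the converse in Theorem A fails for every special direction.

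\section{Preliminaries}\label{sec_prelim}

Let $\fg$ be the Lie algebra of Killing fields of $M$, with the invariant inner product that induces the metric. Involutions of $\fg$ are required to be orthogonal, which is automatic for the Killing metric. For an involution $\sigma$ we write $\fg=\fh\oplus\fp$ for the $\pm1$-eigenspaces. The symmetry at $p\in M$ gives an involution $\theta=\theta_p$ and a decomposition $\fg=\fk\oplus\fm$. We identify $T_pM$ with $\fm$, so that the value of $X\in\fg$ at $p$ is its $\fm$-component.

Parallel translation along $\Exp(tx)$ is $\Ad_{\exp tx}$. Hence a vector field $\xi$, regarded as a map to $\fg$, satisfies
\begin{equation}\label{eqn_d}
d\xi(x)=\nabla_x\xi+[x,\xi],\qquad R_\xi=-\ad_\xi^2 .
\end{equation}
The inclusions $T_pM\subset\fg$ define the moment map $\Gamma:TM\to\fg$, which is invariant under the geodesic flow. Its restriction to the normal bundle $\nu N$ is the {\it Gauss map} of $N$, also written $\Gamma$; for hypersurfaces compare \cite{RR}. The submanifold $N$ is locally $H$-invariant if and only if $\Gamma(\nu N)\subset\fh^\bot$. On the vector space $\fg$ we use the differential forms
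$$\Omega(X,Y,Z)=\langle[X,Y],Z\rangle,\qquad\omega_\xi(X,Y)=\Omega(\xi,X,Y).$$
They satisfy $d\omega=3\Omega$.

For $\xi\in\fg$, let $\fg_0$ be its centralizer and $\fq=\fg_0^\bot$. We write $X=X_0+X_\fq$ accordingly. Then
$$\fq=\sum_{\lambda>0}\fq_\lambda,\qquad\fq_\lambda=\ker(\ad_\xi^2+\lambda^2).$$
The operator $I$ equal to $\lambda^{-1}\ad_\xi$ on $\fq_\lambda$ makes $\fq$ a Hermitian vector space. For $\lambda\ne0$, let $\fg_\lambda\subset\fg^\C$ be the $i\lambda$-eigenspace of $\ad_\xi$, and put $\fn=\sum_{\lambda>0}\fg_\lambda$. We write $X=X^++X^-$ according to $\fq^\C=\fn\oplus\bar\fn$. The map $X\mapsto X^+$ identifies $(\fq,I)$ with $\fn$. If $\xi\in\fm$, we set $\fm_0=\fm\cap\fg_0$ and $\fm_\lambda=\fm\cap\fq_\lambda$. Then $\fq_\lambda=\fm_\lambda\oplus I\fm_\lambda$.

Suppose that $\xi$ has a nonzero component in every simple ideal. This holds for generic $\xi$, and for all nonzero tangent vectors if $M$ is irreducible. Since $\fq+[\fq,\fq]$ and the centralizer of $\fq$ in $\fg_0$ are ideals, we get
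\begin{equation}\label{eqn_generate}
\fg=\fq+[\fq,\fq],\quad\text{and $\fg_0$ acts faithfully on $\fq$.}
\end{equation}
In a simple Lie algebra, the simple roots take only the values $0,\lambda,2\lambda$ on a dominant special vector. So there are finitely many special adjoint orbits up to scaling. In particular, the generic vectors form an open set.

An orthogonal linear map $\tau:\fq\to\fq$ with $\tau^2=1$ is called {\it admissible} if it anticommutes with $\ad_\xi$ and preserves $\Omega|_\fq$. It then preserves each $\fq_\lambda$ and the product $[X,Y]_\fq$. We say that $\tau$ {\it extends} if it is the restriction of an involution $\sigma$ of $\fg$. Under (\ref{eqn_generate}), $\sigma$ is then unique and $\sigma\xi=-\xi$.

\section{Proof of the Main Theorem}\label{sec_main}

We begin by expressing the hypothesis through the Gauss map.

\begin{Lemma}\label{lem_gauss}
The form $\Gamma^*\omega$ vanishes at $\xi\in\nu_pN$ if and only if $R_\xi$ preserves $T_pN$ and commutes there with $A_\xi$.
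\end{Lemma}
\begin{proof}
The tangent vectors of $\nu N$ at $\xi$ are the pairs $(x,y)$ with $x\in T_pN$ and $y\in-A_\xi x+\nu_pN$. By (\ref{eqn_d}), $d\Gamma(x,y)=y+[x,\xi]$. As $\fk\perp\fm$,
$$\Gamma^*\omega\big((x,y),(x',y')\big)=\langle R_\xi x,y'\rangle-\langle y,R_\xi x'\rangle .$$
This vanishes for $x'=0$ exactly when $R_\xi T_pN\subset T_pN$. In that case it equals $\langle[R_\xi,A_\xi]x,x'\rangle$.
\end{proof}

Suppose that $\Gamma^*\omega$ vanishes near $\xi$. For $\lambda>0$, choose an orthonormal basis of $\fm_\lambda$ consisting of tangent vectors $x$ with $A_\xi x=\lambda\cot(\phi)x$ and of normal vectors $x$, for which we put $\phi=0$. Since $[x,\xi]=-\lambda Ix$, the image of $d\Gamma$ is the sum of a subspace of $\fm_0$ and the real span $P\subset\fq$ of the vectors $e^{\phi I}x$. These vectors form a unitary basis of $\fq$, so $\fq=P\oplus IP$ orthogonally. Define
$$\tau=-1\text{ on }P,\qquad\tau=1\text{ on }IP.$$
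Then $\tau\theta$ is unitary on $\fq$, and on our basis
\begin{equation}\label{eqn_u}
\tau\theta\,x=e^{2\phi I}x .
\end{equation}

\begin{Lemma}\label{lem_adm}
The form $\Omega$ vanishes on $P$, and $\tau$ is admissible.
\end{Lemma}
\begin{proof}
We have $3\Gamma^*\Omega=d\Gamma^*\omega=0$. As $P=\sum P\cap\fq_\lambda$, the map $\tau$ anticommutes with $\ad_\xi$. Let $X\in\fq_\lambda$, $Y\in\fq_\mu$, $Z\in\fq_\nu$ with $\lambda,\mu\le\nu$. Then $\Omega(X,Y,Z)=0$ unless $\nu=\lambda+\mu$, in which case
$$\Omega(X,Y,Z)=\Omega(X^+,Y^+,Z^-)+\Omega(X^-,Y^-,Z^+).$$
Applying $I$ to two of the arguments therefore changes at most the sign. So $\Omega(IP,IP,P)=0$ as well, and $\tau^*\Omega=\Omega$.
\end{proof}

Let $\fd\subset\fso(\fq)$ be the algebra of those maps that commute with $\ad_\xi$ and annihilate $\Omega|_\fq$. It contains $\ad\fg_0$ and is normalized by every admissible $\tau$. Its complexification acts faithfully on $\fn$ by derivations. For a subalgebra $\fs\subset\fd$ we consider the first prolongation
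$$\fs^{(1)}=\{B\in{\rm Hom}_\C(\fn,\fs^\C)\mid B(x)y=B(y)x\}.$$
If $\fn=U\oplus U'$ and both summands are invariant under the values of $B$, then
\begin{equation}\label{eqn_split}
B(U)U'=B(U')U\subset U\cap U'=0 .
\end{equation}

The next lemma is the only place where special vectors have to be excluded. They give the gradings of depth one and the contact gradings, which are also exceptional in Yamaguchi's prolongation theorem \cite{Yamaguchi}. Our direct argument is in the spirit of the theory of parallel torsion \cite{CS}.

\begin{Lemma}\label{lem_prolong}
If $\xi$ is generic, then $\fd^{(1)}=0$.
\end{Lemma}
\begin{proof}
Suppose not. The values of all $B\in\fd^{(1)}$ span a nonzero ideal $\fb$ of $\fd^\C$. As $\fd$ is compact, $\fn$ is a completely reducible $\fb$-module. Write $\fn=U\oplus U'$ with $U$ irreducible and $B(U)\ne0$ for some $B$. Let $\fb_U\subset\fb$ be the annihilator of $U'$. By (\ref{eqn_split}), it acts irreducibly and nontrivially on $U$. It is an ideal of $\fb$, hence of the reductive algebra $\fd^\C$. Therefore $U=\fb_U\fn$ and the common kernel $U'$ of $\fb_U$ are $\fd$-invariant, and $U'$ is a subalgebra of $\fn$.

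By Schur's lemma, $U\subset\fg_\lambda$ for some $\lambda$. Thus $[U,\fn]\subset\sum_{\mu>\lambda}\fg_\mu\subset U'$. For $D\in\fb_U$, $x\in U$ and $y\in U'$ we get $0=D[x,y]=[Dx,y]$, so $[U,U']=0$. Moreover, the components of the bracket $U\times U\to U'$ are $\fb_U$-invariant bilinear forms. Hence $\dim[U,U]\le1$.

Choose a Cartan subalgebra containing $\xi$ and an ordering for which the roots of $\fn$ are positive. Call a simple root marked if it is a root of $\fn$. Both $U$ and $U'$ are sums of root spaces. The subalgebra $\fg_0^\C+U'$ does not contain $\fn$, so some marked root $\alpha$ belongs to $U$.

Let $\beta$ be a marked root joined to $\alpha$ in the Dynkin diagram by a chain of $k\ge0$ unmarked roots $\gamma_j$. Then $\alpha+\sum\gamma_j$ belongs to $U$, and adding $\beta$ gives a root. As $[U,U']=0$, also $\beta$ belongs to $U$. So $U$ contains all marked roots of the simple ideal to which $\alpha$ belongs. The part of $\fn$ in this ideal is then contained in $U+[U,U]$, and $\xi$ is special.
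\end{proof}

\begin{Lemma}\label{lem_extend}
If $\xi$ is generic, every admissible $\tau$ extends.
\end{Lemma}
\begin{proof}
For $X,Y\in\fq$, put $S(X,Y)=\ad_{[X,Y]_0}|_\fq$ and
$$E(X,Y)=S(X,Y)-\tau S(\tau X,\tau Y)\tau\in\fd .$$
By the Jacobi identity, the cyclic sum of $S(X,Y)Z$ is that of $-[[X,Y]_\fq,Z]_\fq$, which is $\tau$-equivariant. So the cyclic sum of $E(X,Y)Z$ is zero. Now $E$ vanishes on $\fn\times\fn$ and on $\bar\fn\times\bar\fn$. For $x,y\in\fn$ and $z\in\bar\fn$ this leaves $E(x,z)y=E(y,z)x$. Thus $E(\cdot,z)\in\fd^{(1)}$, and $E=0$ by Lemma \ref{lem_prolong}.

By (\ref{eqn_generate}), we can now define $\sigma$ on $\fg_0$ by $\ad_{\sigma Z}=\tau\ad_Z\tau$ on $\fq$, and then $\sigma[X,Y]_0=[\tau X,\tau Y]_0$. Together with $\sigma|_\fq=\tau$ this gives an involutive automorphism. It is orthogonal because $\langle\sigma Z,\sigma[X,Y]_0\rangle=\langle[\sigma Z,\tau X],\tau Y\rangle=\langle Z,[X,Y]_0\rangle$.
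\end{proof}

\begin{Lemma}\label{lem_const}
Let $\xi$ be a smooth map from a manifold to $\fg$ whose values satisfy (\ref{eqn_generate}). Let $\sigma$ be a smooth family of involutions with $\sigma\xi=-\xi$, such that at each point the vectors $d\xi(v)_\fq$ fill $P=\fp\cap\fq$. Then at each point
$$d\sigma(v)=\ad_{B(d\xi(v)_\fq)}\circ\,\sigma$$
for a linear map $B:P\to\fp\cap\fg_0$ with $[B(X),Y]=[B(Y),X]$. In particular, $d\sigma=0$ wherever $\fg_0^{(1)}=0$.
\end{Lemma}
\begin{proof}
Write $d\sigma(v)=\ad_{b(v)}\sigma$. From $\sigma^2=1$ we get $b(v)\in\fp$. Differentiating $\sigma\xi=-\xi$ gives $[b(v),\xi]=(1+\sigma)d\xi(v)$. The left side lies in $\fq$ and the right side in $\fg_0$. Hence $b(v)\in\fg_0$ and $(1+\sigma)d\xi=0$. The exterior derivative of the last equation yields
$$[b(v),d\xi(w)_\fq]=[b(w),d\xi(v)_\fq].$$
If $d\xi(v)_\fq=0$, then $b(v)$ annihilates $P$ and $IP$, so $b(v)=0$. This defines $B$. As $P$ is a real form of $(\fq,I)\cong\fn$, the complex linear extension of $B$ lies in $\fg_0^{(1)}$.
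\end{proof}

\begin{proof}[Proof of Theorem A]
Let $N$ be locally $H$-invariant. Then $\Gamma$ takes values in $\fp$, on which $\omega$ vanishes because $[\fp,\fp]\subset\fh$. By Lemma \ref{lem_gauss}, $N$ is curvature-adapted. Furthermore $P\subset\fp$ and $IP\subset\fh$, so $\sigma|_\fq=\tau$ at every normal vector. A single generic normal vector therefore determines $\sigma$.

Conversely, let $N$ be curvature-adapted. Lemmas \ref{lem_adm} and \ref{lem_extend} give an involution $\sigma_\xi$ for every generic $\xi\in\nu N$. It depends smoothly on $\xi$. Indeed, fix $\xi_0$ and an $\epsilon>0$ smaller than all $\lambda$ occurring for $\xi_0$. Near $\xi_0$, the space $\fq^\epsilon=\sum_{\lambda>\epsilon}\fq_\lambda$ and the restriction of $\tau$ to it vary smoothly. They determine $\sigma_\xi$ smoothly, since $\fq^\epsilon+[\fq^\epsilon,\fq^\epsilon]=\fg$ near $\xi_0$.

By Lemmas \ref{lem_prolong} and \ref{lem_const}, $\sigma_\xi$ is constant near $\xi_0$. So $\Gamma$ maps a neighborhood of $\xi_0$ into a fixed $\fp$. By linearity it maps the normal spaces at all nearby points into $\fp$. Thus every point of $N$ has a neighborhood which is locally invariant under a symmetric subgroup. By the uniqueness shown above and connectedness, this subgroup is the same for all points.
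\end{proof}

\begin{Rem}
For principal orbits, \cite{GT} also gives $[R_v,A_w]=0$ for $v\ne w$. This holds for every curvature-adapted submanifold with abelian normal spaces. For almost all $w$, the eigenspaces of $R_w$ are the common eigenspaces of all $R_v$. So these are preserved by almost all $A_w$, and hence by all.
\end{Rem}

\section{Isoparametric Submanifolds: Generic Normal Vectors}\label{sec_generic}

Following \cite{HLO}, we call $N$ {\it isoparametric with flat sections} if its normal spaces are abelian, its normal bundle is flat, and the following holds. For every local parallel normal field $\xi$ and small $t$, the submanifold $\Exp(t\xi)$ has constant mean curvature in the direction of the geodesics $\gamma_p(t)=\Exp(t\xi(p))$.

For hypersurfaces, the constancy of the eigenvalues in the next lemma is due to Murphy \cite{Murphy}.

\begin{Lemma}\label{lem_iso}
Let $N$ be curvature-adapted and isoparametric with flat sections, and let $\xi$ be a parallel normal field on a connected open subset.
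\begin{enumerate}
\item The values of $\xi$ lie in one adjoint orbit, and the spectrum of $\tau\theta$ on each $\fq_\lambda$ is constant.
\item We have $\ker d\xi=\fm_0\cap T_pN$, and $A_\xi$ vanishes on this space. Both $\xi$ and $\tau$ are constant along the leaves of $\ker d\xi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $(\lambda_j^2,a_j)$ be the joint eigenvalues of $(R_\xi,A_\xi)$ on $T_pN$. The Jacobian of $p\mapsto\gamma_p(t)$ is
\begin{equation}\label{eqn_jac}
\prod_j\Big(\cos\lambda_jt-a_j\frac{\sin\lambda_jt}{\lambda_j}\Big),
\end{equation}
where a factor with $\lambda_j=0$ means $1-a_jt$. Up to sign, its logarithmic derivative is the mean curvature in the definition. Hence this entire function of $t$ does not depend on $p$.

For $\lambda_j>0$, the number $\pi/\lambda_j$ is a difference of two of its zeros. So the $\lambda_j$ lie in a fixed countable set, and they are constant by continuity. Then also the angles $\phi$ in (\ref{eqn_u}) are constant, as $\phi/\lambda$ is a zero. Only finitely many adjoint orbits have a given spectrum, which proves (1).

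It follows that $d\xi$ takes values in $\fq$. For $x\in\fm_0\cap T_pN$ we get $d\xi(x)=-A_\xi x\in\fg_0\cap\fq=0$. So $\xi$ has constant rank, with the stated kernel. Locally its image is a submanifold with tangent space $P$, and (2) follows.
\end{proof}

\begin{Lemma}\label{lem_orbit}
Let $H$ be symmetric and $N$ locally $H$-invariant.
\begin{enumerate}
\item The orthogonal complement $T_pN\cap\fp$ of $T_pHp$ in $T_pN$ commutes with $\nu_pN$.
\item If $M$ is irreducible and $N$ is isoparametric with flat sections, then $N$ is open in an $H$-orbit of maximal dimension.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $x\in T_pN\cap\fp$ and let $\xi$ be a normal field. Then $d\xi(x)\in\fp$ and $[x,\xi]\in\fh\cap\fk$. So $0=\langle d\xi(x),[x,\xi]\rangle=|[x,\xi]|^2$, which proves (1).

For (2), let $\xi\ne0$ be parallel, and move $p$ with velocity $x$ in the leaf of $\ker d\xi$. The operator $u=\sigma\theta_p|_\fq$ satisfies $u^{-1}\dot u=-2\ad_x$. It stays in one conjugacy class, so $\ad_x|_\fq$ is orthogonal to the centralizer of $u$. But it lies in this centralizer, because $\sigma x=\theta x=-x$. Hence $x=0$ by (\ref{eqn_generate}), and $N$ is open in an orbit. Since $\nu_pN$ is abelian, $\fh\cap\fk$ acts trivially on it, so the orbit has maximal dimension.
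\end{proof}

For irreducible $M$, an abelian subspace of $\fm$ of dimension at least two contains generic vectors. Theorem A and the two lemmas therefore give the following.

\begin{Cor}\label{cor_generic}
Let $M$ be irreducible and let $N$ be curvature-adapted and isoparametric with flat sections. Then $N$ is open in an orbit of maximal dimension of a Hermann action, or it is a hypersurface all of whose normal vectors are special.
\end{Cor}

\section{Pairs of Admissible Maps}\label{sec_pairs}

This section is algebraic. Let $\fg\ne\fsu(2)$ be simple and let $\xi\ne0$ be special, scaled so that the smallest $\lambda$ is $1$. We say that $\xi$ is of the {\it first kind} if $\fq=\fq_1$, and of the {\it second kind} otherwise. These are the minuscule coweights and the coroots of long roots, respectively. Put $W=\fq_1$ and write $i$ for $I$. Let $C$ be the connected group with Lie algebra $\fc=\fg_0\cap\xi^\bot$.

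We study pairs of admissible maps $\tau_1,\tau_2$ such that
\begin{equation}\label{eqn_isospec}
\text{the spectrum of }u_g=\tau_1g\tau_2g^{-1}\text{ on $W$ is independent of }g\in C.
\end{equation}
This condition is symmetric in $\tau_1$ and $\tau_2$. We write $u=\tau_1\tau_2$.

The following observation will be used twice. Let $a,b$ be vectors in an orthogonal or unitary $C$-module, and let $E$ be a nontrivial irreducible summand of multiplicity one. Then
\begin{equation}\label{eqn_schur}
\langle a,gb\rangle\text{ is independent of }g\quad\Longrightarrow\quad a\perp E\text{ or }b\perp E .
\end{equation}
Indeed, the vectors $gb-g'b$ span a submodule orthogonal to $a$, and it contains $E$ unless $b\perp E$.

\begin{Prop}\label{prop_first}
Let $\xi$ be of the first kind and assume (\ref{eqn_isospec}). Then $\fg=\fso(n+2)$ with $n\ge3$, and one of $\tau_1,\tau_2$ extends to an involution defining the sphere $S^{n+1}$.
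\end{Prop}
\begin{proof}
By the classification of Hermitian symmetric spaces, $(\fc,W)$ is one of
\begin{gather*}
(\fsu(r)\oplus\fsu(s),\C^r\otimes\C^s),\quad(\fsu(n),S^2\C^n),\quad(\fsu(n),\Lambda^2\C^n),\\
(\fso(n),\C^n),\quad(\fso(10),\C^{16}),\quad(\fe_6,\C^{27}).
\end{gather*}
Let $\rho:C\to\U(W)$ be the representation and $\bar\rho=\tau_2\rho\tau_2$ its conjugate. The map $g\mapsto u_g=u\bar\rho(g)\rho(g)^{-1}$ takes values in the contractible set of unitary maps that omit a given eigenvalue. Hence $\rho$ and $\bar\rho$ are homotopic as maps.

For a compact connected group there is a natural linear map from the invariant polynomials of degree $k$ to the cohomology in degree $2k-1$. Its kernel is spanned by the products of invariants of positive degree \cite[Chapter VI]{GHV}. Since $\tr\bar\rho(X)^k=(-1)^k\tr\rho(X)^k$, the polynomial $\tr\rho(X)^k$ lies in this kernel for odd $k$. As $\fc$ is semisimple, $\tr\rho(X)^3=0$. If $\fc$ has no cubic invariant, also $\tr\rho(X)^5=0$.

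In the first three cases, $\tr\rho(X)^3$ equals $s\tr X^3$ (for $X\in\fsu(r)$), $(n+4)\tr X^3$ and $(n-4)\tr X^3$. The algebras $\fso(10)$ and $\fe_6$ have no cubic invariants. The sum of the fifth powers of the weights $\frac12(\pm x_1\pm\dots\pm x_5)$ of $\C^{16}$ contains the monomial $x_1\cdots x_5$. This excludes $\C^{16}$, and also $\C^{27}$, which restricts to $\C\oplus\C^{10}\oplus\C^{16}$. In view of the isomorphisms in low dimensions and triality, only $(\fsu(2),\C^2)$ and $(\fso(n),\C^n)$, $n\ge3$, remain.

Write $\tau_kx=S_k\bar x$ with symmetric unitary matrices $S_k\in S^2W$. Then $\tr u_g=\langle S_1,gS_2g^t\rangle$. As $S^2\C^2$ is irreducible, (\ref{eqn_schur}) excludes $\C^2$. For $\fso(n)$ it shows that some $S_k$ is scalar. Then $\tau_k$ acts on $W=\R^2\otimes\R^n$ by a reflection of $\R^2$. So it is induced by a hyperplane reflection of $\R^{n+2}$.
\end{proof}

Now let $\xi$ be of the second kind. Then $\R\xi+\fq_2\cong\fsp(1)$ commutes with $\fc$ and acts on $W$ by quaternionic scalars. Thus $\fc\subset\fsp(W)$. The cases are as follows \cite{Wolf1}, where $\fc^\bot$ is the complement of $\fc$ in $\fsp(W)$.
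$$\begin{array}{c|c|c|c}
\fg&\fc&W&\fc^\bot\\ \hline
\fsu(n+2)&\fu(n)&\C^n\oplus\bar\C^n&S^2\C^n\\
\fso(n+4),\ n\ge3&\fsu(2)\oplus\fso(n)&\C^2\otimes\C^n&\fsu(2)\otimes S^2_0\R^n\\
\fsp(n+1)&\fsp(n)&\C^{2n}&0\\
\text{type }G_2&\fsu(2)&S^3\C^2&\R^7\\
{\mathfrak f}_4&\fsp(3)&\Lambda^3_0\C^6&\R^{84}\\
\fe_6&\fsu(6)&\Lambda^3\C^6&\R^{175}\\
\fe_7&\fso(12)&\C^{32}&\R^{462}\\
\fe_8&\fe_7&\C^{56}&\R^{1463}
\end{array}$$
Whenever $\fc^\bot\ne0$, it is a nontrivial irreducible real module which does not occur in $\fc$; see \cite{Wolf2} for the last five rows.

Besides (\ref{eqn_isospec}) we now assume
\begin{equation}\label{eqn_four}
\tau_1=\tau_2\text{ on }\fq_2,\qquad u^4=1 .
\end{equation}
Choose $Z\in\fq_2$ fixed by both maps such that $j=\ad_Z|_W$ has square $-1$. Then $j$ is antilinear. It commutes with $\tau_1$ and $\tau_2$, since these preserve $\Omega$. So $J_k=j\tau_k$ lies in $\fsp(W)$, and on $W$
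$$J_k^2=-1,\qquad u_g=-J_1gJ_2g^{-1}.$$
If $J_k\in\fc$, then $\tau_k$ extends to the involution $\Ad_{\exp\frac\pi2(J_k-Z)}$.

Applying (\ref{eqn_schur}) to $\tr u_g$, we may assume that $J_2\in\fc$. Let $V=\ker(J_2-i)$, so that $W=V\oplus jV$. Since $J_2uJ_2^{-1}=u^{-1}$, there is an orthogonal decomposition
$$V=V_+\oplus V_-\oplus D,\qquad V_\pm=V\cap\ker(u\mp1),\quad D=V\cap\ker(u^2+1).$$
On $\ker(u^2+1)=D\oplus jD$, the map $u$ anticommutes with $J_2$. Therefore
$$ud=j\kappa d\qquad(d\in D)$$
defines an antiunitary map $\kappa$ of $D$ with $\kappa^2=1$.

Let $\cB$ be the space of antilinear maps $\beta=jX|_V$, where $X\in\fc$ anticommutes with $J_2$. Using the Hermitian product, we also regard them as symmetric bilinear forms on $V$. A subspace on which all these forms vanish is called {\it null}.

\begin{Lemma}\label{lem_null}
The spaces $V_+$, $V_-$ and $D$ are null. For $\beta\in\cB$ and $d\in D$, the components in $V_\pm$ satisfy
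\begin{equation}\label{eqn_balance}
|(\beta d)_+|^2+|(\beta\kappa d)_+|^2=|(\beta d)_-|^2+|(\beta\kappa d)_-|^2 .
\end{equation}
If $\beta V_+=0$ or $\beta V_-=0$, then $\beta=0$.
\end{Lemma}
\begin{proof}
Let $\beta=jX$. For $g=\exp(-tX/2)$ we have $u_g=ue^{tX}$. With $X_k=u^kXu^{-k}$, the equation $u_g^4=1$ reads $e^{tX_1}e^{tX_2}e^{tX_3}e^{tX_4}=1$. The terms of first and second order give
$$\sum_kX_k=0,\qquad\sum_{k<l}[X_k,X_l]=0 .$$
Write $X=\sum_{r=0}^3X^{(r)}$ with $uX^{(r)}u^{-1}=i^rX^{(r)}$. The first equation says $X^{(0)}=0$. So $V_\pm$ are null, and the compression $X'$ of $X$ to $D\oplus jD$ anticommutes with $u$. The same applies to $XJ_2=\frac12[X,J_2]\in\fc$. But its compression $X'J_2$ commutes with $u$. Hence $X'=0$, and $D$ is null.

The $u$-invariant part of the second equation is $-4i[X^{(1)},X^{(3)}]=0$. As $X^{(3)}=-(X^{(1)})^*$, we get $|X^{(1)}x|=|X^{(3)}x|$ for all $x$. Take $x=d-ij\kappa d$, for which $ux=ix$. Then $X^{(3)}x$ and $X^{(1)}x$ are the components of $Xx=-j\beta d-i\beta\kappa d$ in $V_+\oplus jV_+$ and $V_-\oplus jV_-$. This is (\ref{eqn_balance}).

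If $\beta V_+=0$, the form $\beta$ can only pair $D$ with $V_-$, and (\ref{eqn_balance}) excludes this. The case of $V_-$ is the same.
\end{proof}

\begin{Prop}\label{prop_second}
Assume (\ref{eqn_isospec}) and (\ref{eqn_four}). After possibly interchanging $\tau_1$ and $\tau_2$, the map $\tau_2$ extends, and one of the following holds:
\begin{enumerate}
\item[(a)] $\fg=\fsu(n+2)$, and the extension of $\tau_2$ defines $\C P^{n+1}$;
\item[(b)] $\fg=\fso(n+4)$, $n\ge3$, and $\tau_1$ also extends;
\item[(c)] $\fg=\fso(n+4)$, $n\ge3$, $J_2\in\fsu(2)$, the extension of $\tau_2$ defines $Q^{n+2}$, and $D\ne0$.
\end{enumerate}
In case \emph{(c)}, $V=\C^n$ and $\cB$ consists of the multiples of complex conjugation. Moreover, there is an orthogonal decomposition $D=D_+\oplus D_-$ with $\cB D_\pm\subset V_\pm$ and $\kappa D_\pm=D_\mp$.
\end{Prop}
\begin{proof}
As $J_2^2=-1$, the component of $J_2$ in a simple ideal of $\fc$ is zero or twice a minuscule coweight. For $\fg$ of type $G_2$, $F_4$ or $E_8$, such an element has four eigenvalues on $W$, so these types do not occur. In the remaining rows, the elements with the two eigenvalues $\pm i$ lead to the cases below. We use Lemma \ref{lem_null} and $J_1=uJ_2$ throughout.

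{\it The case $\fsp(n+1)$.} Here $\cB$ consists of all symmetric forms. So there is no nonzero null subspace, a contradiction.

{\it The case $\fe_7$.} Here $V$ is a half-spin module of $\fso(10)$, and $\cB$ is the system of ten quadrics defining the pure spinors. Linear spaces of pure spinors have dimension at most $5$, so three of them cannot span $\C^{16}$.

{\it The case $\fe_6$.} Here $V=\Lambda^2\C^5$, and the forms are $\beta_e(v,v')=e\wedge v\wedge v'$ with $e\in\C^5$. A null subspace consists of decomposable bivectors, so it lies in some $e\wedge\C^5$ or in some $\Lambda^2\C^3$. It is annihilated by $\beta_e$, where in the second case we take $e\in\C^3$. This is impossible for $V_+$.

{\it The case $\fsu(n+2)$.} If $J_2$ is central in $\fu(n)$, we have (a). Otherwise $V=\C^r\oplus\bar\C^s$ with $rs\ne0$, and $\cB$ consists of all pairings between the two summands. A null subspace lies in one summand, and a proper subspace of a summand is annihilated by some $\beta\ne0$. So $V_+$ and $V_-$ are the two summands. Then $J_1$ is central, and (a) holds after the interchange.

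{\it The case $\fso(n+4)$ with $J_2\notin\fsu(2)$.} The equation $J_2^2=-1$ forces $J_2\in\fso(n)$ and $n=2k$. If $k=2$, triality moves $J_2$ into $\fsu(2)$, so let $k\ge3$. Then $V=\C^2\otimes\C^k$, and the forms are the products of the determinant on $\C^2$ with the skew forms on $\C^k$. A null subspace is of the form $\C^2\otimes e$ or $v\otimes U$. It is annihilated by some $\beta\ne0$ unless it is $v\otimes U$ with $U$ of codimension at most one. So $V_\pm=v_\pm\otimes U_\pm$ with such $U_\pm$. As $U_+\cap U_-\ne0$, we have $v_+\perp v_-$, and
$$D=v_+\otimes U_+^\bot\oplus v_-\otimes U_-^\bot .$$

If $D=0$, then $J_1\in\fsu(2)$, and (b) holds. If $\dim D=1$, then $\cB$ pairs $D$ with exactly one of $V_\pm$, contrary to (\ref{eqn_balance}). If $\dim D=2$, then $U_+=U_-=e^\bot$ for a unit vector $e$, since $D$ is null.

In this last case, take a skew form $e^*\wedge f^*$ with $f\perp e$. The corresponding $\beta$ is homothetic on $D$ and maps $v_\pm\otimes e$ into $V_\mp$. So (\ref{eqn_balance}) shows that $\kappa$ interchanges the lines through $v_\pm\otimes e$. Write $j(v\otimes w)=j_0v\otimes\bar w$, and normalize $|v_+|=1$, $v_-=j_0v_+$. Then $\kappa(v_\pm\otimes e)=zv_\mp\otimes e$ with $|z|=1$. Define $a\in\SU(2)$ and $r\in{\rm O}(2k)$ by
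$$av_\pm=\pm iv_\pm,\qquad r|_{U_+}=-i,\qquad re=i\bar z\bar e .$$
Then $u=a\otimes r$ on $V$, hence on $W$. So $u$ is induced by an element of ${\rm O}(2k+4)$ centralizing $\fq_2$. Thus $\tau_1=u\tau_2$ extends, and (b) holds.

{\it The case $\fso(n+4)$ with $J_2\in\fsu(2)$.} Here $\tau_2$ defines $Q^{n+2}$, and $V$ and $\cB$ are as stated. If $D=0$, then $V_-=\bar V_+$, so $J_1\in\fso(n)$ and (b) holds.

Otherwise let $\beta$ be complex conjugation and let $D_\pm$ be the projection of $\beta V_\pm$ to $D$. As $\beta V_\pm\subset V_\mp\oplus D$ and $\beta V_+\perp\beta V_-$, we have $D_+\perp D_-$. If $d\in D$ is orthogonal to $D_\mp$, then $\beta d$ is orthogonal to $V_\mp$ and to $D$, so $\beta d\in V_\pm$. This gives $D=D_+\oplus D_-$ and $\beta D_\pm\subset V_\pm$. Since $\beta$ and $\kappa$ are isometries, (\ref{eqn_balance}) yields $\kappa D_\pm=D_\mp$.
\end{proof}

\begin{Lemma}\label{lem_rigid}
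If $\xi$ is of the second kind and $\fg$ is $\fsu(n+2)$, or $\fso(n+4)$ with $n\ge3$, then $\fg_0^{(1)}=0$. If $\sigma$ defines a sphere of dimension at least three, then $B=0$ in Lemma \ref{lem_const}.
\end{Lemma}
\begin{proof}
For $\fsu(n+2)$, the module $\fn$ has three irreducible summands, and $\fg_0^\C$ acts faithfully on the sum of any two. So (\ref{eqn_split}) gives $B=0$.

For $\fso(n+4)$, (\ref{eqn_split}) gives $B(\fg_2)=0$ and $B(W)\subset\fc^\C$. Pairing $B(x)y$ with $z$ by the complex symplectic form of $W$ then defines a symmetric trilinear form $h(x,y,z)$. If $y=v\otimes e$ with $e$ isotropic, then $h(\cdot,y,y)=0$. So the cubic form $h$ vanishes on all sums of two such vectors. These sums are dense in $W$, because a nondegenerate plane in $\C^n$ has an isotropic basis. Hence $h=0$.

For a sphere, $\fp\cap\fg_0=\R\xi$. So $B(X)=\ell(X)\xi$ with $\ell(X)Y=\ell(Y)X$. As $\dim P\ge2$, we get $\ell=0$.
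\end{proof}

\section{Isoparametric Submanifolds: Special Normal Vectors}\label{sec_special}

Let $N$ be a curvature-adapted isoparametric hypersurface with local unit normal $\xi$. By (\ref{eqn_u}) and (\ref{eqn_jac}), its focal distances are the elements of the sets
$$\cF_\lambda=\{t\mid e^{2i\lambda t}\text{ is an eigenvalue of }\tau\theta\text{ on }\fq_\lambda\}.$$
Replacing $\theta_p$ by $\theta_{\gamma_p(t)}$ multiplies $\tau\theta$ by $e^{-2i\lambda t}$ on $\fq_\lambda$. The second part of the next lemma adapts an argument of M\"unzner \cite{Muenzner}.

\begin{Lemma}\label{lem_focal}
\emph{(1)} The spectrum of $\tau g\theta g^{-1}$ on $\fq_\lambda$ is the same for all $g$ in the connected group with Lie algebra $\fg_0\cap\xi^\bot$.

\emph{(2)} Each $\cF_\lambda$ is invariant under the reflection in any focal distance $t_1$.
\end{Lemma}
\begin{proof}
(1) Consider the leaf of $\ker d\xi$ through $p$. The symmetry at any of its points preserves $\fg_0\cap\xi^\bot$. By Lemma \ref{lem_iso}, the Killing fields in this algebra are therefore tangent to the leaf. For $g$ near the identity, $gp$ lies on the leaf, has the same $\xi$ and $\tau$ as $p$, and $\theta_{gp}=g\theta g^{-1}$. The claim follows for these $g$ from Lemma \ref{lem_iso}, and for all $g$ by analyticity.

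(2) The map $p\mapsto\gamma_p(t_1)$ has constant rank. Locally its image is a submanifold $F$ of codimension at least two. The vectors $\eta=\dot\gamma_p(t_1)$ fill an open part of the unit normal bundle of $F$. As $\Gamma$ is invariant under the geodesic flow, $\Gamma^*\omega$ vanishes near $\eta$ in $\nu F$, and $F$ has the same $\tau$ as $N$. So (\ref{eqn_u}) applies to $F$.

It follows that $\tr(A_\eta^r\,{\rm pr}_{TF}R_\eta^s)$, $s\ge1$, is constant on an open part of a unit normal sphere of $F$. For odd $r$ this is an odd polynomial in $\eta$, so it is zero. Hence $A_\eta$ has symmetric spectrum on each $\fm_\lambda\cap TF$. By (\ref{eqn_u}), this is the claim.
\end{proof}

We will use two results of Kimura \cite{Kimura}. First, suppose that the principal curvatures of a complex submanifold of $\C P^m$ depend neither on the point nor on the unit normal. Then it is congruent to an open part of a projective subspace, of $Q^{m-1}$, or of one of the submanifolds in Theorem B (3). Second, the curvature-adapted (that is, Hopf) hypersurfaces of $\C P^m$ with constant principal curvatures are the open parts of the tubes around these submanifolds. The tubes are homogeneous, and the first two kinds are orbits of Hermann actions. We also use that the actions in Theorem B (4) have cohomogeneity one \cite{Kollross}.

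Finally, we recall the geometry of $Q^{n+2}\subset\C P^{n+3}$, where $\C P^{n+3}$ has holomorphic curvature $4$ \cite{Smyth}. The quadric is defined by a quadratic form $q$ with unitary matrix. We have $\fm=\C^{n+2}$, and the shape operators of the quadric for unit normals are the maps $v\mapsto z\bar v$ with $|z|=1$. The special unit vectors $\eta\in\fm$ of the second kind are the isotropic ones. For them, with $J$ the K\"ahler structure,
\begin{equation}\label{eqn_quadric}
\fm_0=\R\eta\oplus\C\bar\eta,\qquad\fm_1=(\C\eta\oplus\C\bar\eta)^\bot=\C^n,\qquad\fm_2=\R J\eta .
\end{equation}

\begin{proof}[Proof of Theorem B]
{\it Step 1: the examples.} The submanifolds in (1)--(3) are known to have the required properties. The orbits in (4) are homogeneous, hence isoparametric. They are tubes around the complex orbits $F=\C P^1\times\C P^{2k-1}$ and $F=\SO(10)/\U(5)$.

The Hermitian normal spaces of the cone over $F$ lie in this cone. They are $a^\bot\otimes v^\bot$ at $a\otimes v$, and $\Lambda^4\C^5$ at $1\in\Lambda^{\rm even}\C^5$. So $\nu F$ is isotropic, and $\C\bar\eta\subset TF$ for each unit normal $\eta$. By (\ref{eqn_quadric}), $R_\eta$ preserves $TF$. All these $\eta$ lie in one adjoint orbit, so (\ref{eqn_d}) shows that the image of $A_\eta$ is orthogonal to $\fm_0$. Hence $F$ is curvature-adapted. By Lemma \ref{lem_gauss} and the invariance of $\Gamma$ under the geodesic flow, so are its tubes.

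For (5), let $L$ be a simple group and $K'\subset L$ a symmetric subgroup. Let $N$ be the preimage of a hypersurface $N'\subset L/K'$. Up to scale, $L\to L/K'$ is a Riemannian submersion with totally geodesic fibers. So $N$ is isoparametric if and only if $N'$ is. The Gauss map of $N$ takes values in $\fl\oplus\fl$. Its first component is a multiple of the Gauss map of $N'$. Its second lies in $\fk'^\bot$, on which $\omega$ vanishes. So $N$ is curvature-adapted if and only if $N'$ is.

{\it Step 2: reductions.} By Corollary \ref{cor_generic}, it remains to treat hypersurfaces $N$ with special normal. We may assume that $M$ is not a sphere, and we scale the metric so that the smallest $\lambda$ is $1$. Having constant mean curvature, $N$ is analytic. The hypersurfaces in the list are closed and analytic; in (2) we take the complete extension \cite{Muenzner}. So it suffices to identify some open subset of $N$.

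Below, one of the alternatives of Propositions \ref{prop_first} and \ref{prop_second} will hold at each point. Since ${\rm Aut}(\fg)$ is compact and the spectrum of $u$ is constant, they define finitely many closed subsets of $N$. After shrinking $N$, we may assume that the same alternative holds everywhere, with the same numbering of the two maps.

{\it Step 3: $\fg$ is simple.} If $\xi$ is of the first kind, Proposition \ref{prop_first} applies to $(\tau,\theta)$ by Lemma \ref{lem_focal}. As $M$ is not a sphere, $\tau$ extends to an involution defining a sphere. The extension is smooth by (\ref{eqn_generate}) and constant by Lemmas \ref{lem_const} and \ref{lem_rigid}. By Lemma \ref{lem_orbit}, we are in case (1).

Let $\xi$ be of the second kind. Then $\cF_2=t_0+\frac\pi2\Z$ for some $t_0$, and Lemma \ref{lem_focal} gives $\cF_1\subset t_0+\frac\pi4\Z$. From now on let $\theta$ be the symmetry at $\gamma_p(t_0)$. Then $(\tau,\theta)$ satisfies (\ref{eqn_isospec}) and (\ref{eqn_four}), so Proposition \ref{prop_second} applies. If $\tau$ extends, we are in case (1) as before. Otherwise $(\tau_1,\tau_2)=(\tau,\theta)$, and (a) or (c) holds. In case (a), $M=\C P^{n+1}$, and Kimura's theorem gives (1) or (3).

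Consider case (c), where $M=Q^{n+2}$. Let $F$ be the local focal submanifold at distance $t_0$, and $\eta=\dot\gamma_p(t_0)$. We identify $V$ with $\fm_1$ by $v\mapsto v-\theta v$. This is an $\SO(n)$-equivariant homothety of $\C^n$, hence a complex scalar, possibly composed with conjugation. So it respects complex subspaces and the multiples of conjugation.

By (\ref{eqn_u}), the spaces $V_+$ and $\fm_2$ are normal to $F$, while $V_-$ and $D$ are tangent, and $A_\eta V_-=0$. On $(1-\theta)D$ we have $A_\eta=-iu$. This map commutes with $\theta$ on $D\oplus jD$, and $-iud=-\theta\kappa d$. So under our identification $A_\eta=\kappa$ on $D$. The Jacobi fields starting in $\fm_0\cap T_pN$ are parallel, so $\C\bar\eta$ is tangent to $F$ and annihilated by $A_\eta$. Hence
$$TF=\C\bar\eta\oplus V_-\oplus D_+\oplus D_-,$$
and $F$ is a complex submanifold.

Regard $F$ as a submanifold of $\C P^{n+3}$, and let $\nu$ be a unit normal of the quadric. Then $A_\nu$ vanishes on $\C\bar\eta$, and on $V_-\oplus D$ it is the compression of an antiunitary $\beta\in\cB$. By Proposition \ref{prop_second}, the operator $\cos s\,A_\eta+\sin s\,A_\nu$ maps $D_-$ isometrically into $D_+\oplus V_-$. It maps the orthogonal complement of $D_-$ into $D_-$. Its eigenvalues are therefore $0$ and $\pm1$, the latter with multiplicity $\dim_\R D_->0$.

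This holds on an open set of unit normals at each point, hence on all by analyticity. So Kimura's theorem applies to $F$. As $F$ has codimension at least two and no shape operator vanishes, $F$ is open in one of the submanifolds in (3), and $q$ vanishes on that submanifold.

The quadrics containing $G_2(\C^5)$ are degenerate, so this case does not occur. A quadric containing a Segre variety $\C P^1\times\C P^{m-1}$ is the product of the determinant on $\C^2$ with a skew form on $\C^m$. As $q$ is unitary, $m=2k$, and $\Sp(1)\Sp(k)$ preserves $q$. The quadrics containing $\SO(10)/\U(5)$ are given by Clifford multiplication with $v=v_1+iv_2\in\C^{10}$. Here $v^*v$ differs from a scalar by a multiple of the spin action of $v_1\wedge v_2$. As $q$ is unitary, $v$ is proportional to a real vector, and $\Spin(9)$ preserves $q$.

In both cases the Killing fields of this group are tangent to $F$, hence to $N$. So we are in case (4).

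{\it Step 4: $M$ is a simple group $L$.} Here $\fg=\fl\oplus\fl$ with $\fl\ne\fsu(2)$. At any given point of $\gamma_p$ we can identify the factors so that $\theta(X,Y)=(Y,X)$ and $\xi=(\zeta,-\zeta)$. We use the notation $W$, $C$, $\fq_2$ for $(\fl,\zeta)$, and write $\tau=(\tau_{ab})$ in block form.

Conjugate $\theta$ by $(g,1)$ with $g\in C$. The trace of the operator in Lemma \ref{lem_focal} (1) on $W\oplus W$ is then $2\tr(\tau_{12}g^{-1}|_W)$, so this function is constant. The irreducible summands of $W$ are nontrivial and inequivalent. By the orthogonality relations, the compression of $\tau_{12}$ to each of them vanishes.

Suppose that $\tau_{12}|_W\ne0$. Then $W$ is reducible, so $\fl=\fsu(n+2)$ and $\zeta$ is of the second kind. For $0\ne Z\in\fq_2\oplus\fq_2$, the form $\Omega(Z,\cdot,\cdot)$ on $W\oplus W$ is degenerate exactly when $Z$ lies in one factor. Its kernel is then the copy of $W$ in the other factor. So $\tau$ permutes the factors, and by assumption it interchanges them. Thus $\tau_{12}$ is a unitary map of $W\oplus\fq_2$ which preserves $\Omega$ and interchanges the two summands of $W$.

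An outer automorphism of $\fl$ fixing $\zeta$ also interchanges the summands. A map which preserves them and $\Omega$ is determined by its restrictions to the first summand and to $\fq_2$. The centralizer of $\zeta$ realizes all such restrictions in $\U(n)\times\U(1)$. So $\tau_{12}$ comes from an automorphism of $\fl$, and $\tau$ extends. By (\ref{eqn_split}) and Lemma \ref{lem_rigid}, $\fg_0^{(1)}=0$, and we are in case (1).

Otherwise $\tau$ preserves both copies of $W$, hence both copies of $\fq_2=[W,W]_\fq$. Write $\tau=(\tau_1,\tau_2)$. The eigenvalues of $\tau\theta$ are the two square roots of each eigenvalue of $\tau_1\tau_2$, and Lemma \ref{lem_focal} gives (\ref{eqn_isospec}). If $\zeta$ is of the second kind, then $\cF_2=t_0+\frac\pi4\Z$, and so $\cF_1\subset t_0+\frac\pi8\Z$. With $\gamma_p(t_0)$ as base point, (\ref{eqn_four}) holds.

By Propositions \ref{prop_first} and \ref{prop_second}, the restriction of $\tau$ to one of the factors extends. After composing with the inversion of $L$, we may take this to be the second factor. Lemmas \ref{lem_const} and \ref{lem_rigid}, applied to the second component of $\xi$, show that the extension is constant. Let $K'$ be its connected fixed point group. Then $N$ is locally the preimage of a hypersurface $N'\subset L/K'$. By Step 1, $N'$ is curvature-adapted and isoparametric, so it belongs to (1)--(4) by the cases already treated. Therefore $N$ belongs to (1) or (5).
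\end{proof}

\section{Applications}\label{sec_appl}

Murphy \cite{Murphy} conjectured that the only curvature-adapted hypersurfaces of $\OO P^2$ are the geodesic spheres and the tubes around $\HH P^2$. This is true, and we can allow any codimension.

\begin{Cor}
Up to isometry, the curvature-adapted submanifolds of $\OO P^2$ are the open parts of the orbits of $\Spin(9)$ and of $\Sp(3)\Sp(1)$.
\end{Cor}
\begin{proof}
The root multiplicities are $8$ and $7$, so every nonzero tangent vector is generic. The two groups are the only proper symmetric subgroups of ${\rm F}_4$ up to conjugacy. Apply Theorem A and Lemma \ref{lem_orbit} (1), noting that the rank is one.
\end{proof}

A real hypersurface of a K\"ahler manifold is {\it Hopf} if $J\xi$ is a principal direction. The next corollary solves the problem posed in \cite{LTY}.

\begin{Cor}
A Hopf hypersurface of $Q^n$, $n\ge3$, with constant principal curvatures is an open part of one of the homogeneous hypersurfaces in Theorem B \emph{(1)} or \emph{(4)}.
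\end{Cor}
\begin{proof}
Loo \cite{Loo} proved that if the principal curvature of $J\xi$ is constant, then $\xi$ is everywhere isotropic or everywhere a complex multiple of a real vector. In both cases $\xi$ stays in one adjoint orbit. So $A_\xi$ vanishes on $\fm_0\cap T_pN$ by (\ref{eqn_d}). In the second case, $R_\xi$ has only one nonzero eigenvalue. In the first, we use (\ref{eqn_quadric}) and the Hopf condition. Either way $N$ is curvature-adapted. It is isoparametric by (\ref{eqn_jac}), and Theorem B applies.
\end{proof}

Morimoto \cite[Section 4]{Morimoto} asked whether the theorem of \cite{GT} holds for all hyperpolar actions. The answer is no.

\begin{Cor}
The space ${\rm G}_2/\SO(4)$ contains no curvature-adapted isoparametric hypersurface. In particular, the principal orbits of the hyperpolar action of $\SU(3)$ on it are not curvature-adapted.
\end{Cor}
\begin{proof}
Up to conjugacy, the only proper symmetric subgroup of ${\rm G}_2$ is $\SO(4)$, which acts with cohomogeneity two. The group $\SU(3)$ acts with cohomogeneity one \cite{Kollross}.
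\end{proof}

\section{The Noncompact Case}\label{sec_noncompact}

In this section $M$ is of noncompact type. The invariant form on $\fg$ is positive on $\fm$ and negative on $\fk$, and $\fm_\lambda$ is the $(-\lambda^2)$-eigenspace of $R_\xi$. We call $\xi$ generic if $i\xi$ is generic in the compact dual. A normal vector $\xi$ of a curvature-adapted submanifold is {\it nondegenerate} if, for all $\lambda>0$, neither of $\pm\lambda$ is an eigenvalue of $A_\xi$ on $\fm_\lambda\cap T_pN$. This is the condition at infinity used in \cite{Koike}.

\begin{Thm}\label{thm_noncompact}
Submanifolds which are locally invariant under a symmetric subgroup are curvature-adapted. The converse holds if some open subset of $\nu N$ which projects onto $N$ consists of generic nondegenerate vectors.
\end{Thm}
\begin{proof}
Formula (\ref{eqn_d}) and Lemma \ref{lem_gauss} do not use definiteness on $\fg$, which gives the first claim. Now $\ad_\xi$ has real eigenvalues $\pm\lambda$ on $\fq_\lambda$, and $I=\lambda^{-1}\ad_\xi$ is skew with $I^2=1$. The space $P$ has an orthogonal basis consisting of normal vectors and of the vectors $ax+\lambda Ix$ with $A_\xi x=ax$, $|x|=1$. The latter have square norm $a^2-\lambda^2$. Also $P\perp IP$. So $\fq=P\oplus IP$ for nondegenerate $\xi$, and $\tau$ is defined.

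The proof of Lemma \ref{lem_adm} is unchanged, with $X^\pm$ the components in the eigenspaces of $I$. The algebras $\fn$ and $\fd^\C$ are those of $i\xi$ in the compact dual, so $\fd^{(1)}=0$. Finally, $X\mapsto X^+$ still maps $P$ onto a real form of $\fn$. Hence the proofs of Lemmas \ref{lem_extend} and \ref{lem_const} and of Theorem A apply on the given open set.
\end{proof}

In rank one we can also treat degenerate normals. Let $M$ be $\HH H^n$, $n\ge2$, or $\OO H^2$, with sectional curvatures in $[-4,-1]$. The sphere at infinity carries an invariant {\it horizontal} distribution of codimension $3$ or $7$. At the endpoint of $\Exp(t\xi)$ it corresponds to $\fm_1\subset\xi^\bot$.

\begin{Thm}\label{thm_hyperbolic}
A hypersurface $N$ of $\HH H^n$, $n\ge2$, or $\OO H^2$ is curvature-adapted if and only if one of the following holds:
\begin{enumerate}
\item $N$ is open in an orbit of a symmetric subgroup;
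\item for a suitable unit normal field, the map $p\mapsto\gamma_p(\infty)$ is tangent to the horizontal distribution.
\end{enumerate}
There are hypersurfaces as in \emph{(2)} with nonconstant mean curvature.
\end{Thm}
\begin{proof}
Put $A=A_\xi$ and $\Lambda=\sqrt{-R_\xi}$. In a parallel frame, the Jacobi fields of the normal geodesics are $\cosh(t\Lambda)x-\Lambda^{-1}\sinh(t\Lambda)Ax$. So (2) says that $\Lambda-A$ has image in $\fm_1$. By symmetry this is equivalent to $A|_{\fm_2}=2$, which implies that $N$ is curvature-adapted.

Now let $N$ be curvature-adapted. For $z\in\fm_2$, define $J_z$ on $\fm_1$ by $\langle J_zx,y\rangle=c\,\Omega(x^+,y^+,z^-)$. For a suitable constant $c$, the $J_z$ are the multiplications by imaginary quaternions or octonions that describe $\fn$. Their product over an orthonormal basis of $\fm_2$, which has $3$ or $7$ elements, is $\pm1$.

Let $x,y\in\fm_1$ and $z\in\fm_2$ be eigenvectors of $A$ with eigenvalues $a$, $b$ and $2e$. Then $P$ contains $(a+1)x^++(a-1)x^-$, and the analogous vectors for $(y,b)$ and $(z,e)$. We have $x^-=-\theta x^+$, and $\Omega|_P=0$ holds also for degenerate $\xi$. Therefore
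\begin{equation}\label{eqn_rankone}
(a+1)(b+1)(e-1)=(a-1)(b-1)(e+1)\quad\text{if }\langle J_zx,y\rangle\ne0 .
\end{equation}
In $\HH H^n$, this relation goes back to \cite{Berndt}. Let $E_\pm\subset\fm_1$ be the $\pm1$-eigenspaces of $A$. By (\ref{eqn_rankone}), $J_zE_+\subset E_-$ if $e\ne1$, and $J_zE_-\subset E_+$ if $e\ne-1$.

Suppose that $A|_{\fm_2}\ne\pm2$ at some point. Then both inclusions occur, so $\dim E_+=\dim E_-$. Hence $J_z$ interchanges $E_+$ and $E_-$ for every $z$ in an eigenbasis. As the product of this odd number of maps is $\pm1$, we get $E_\pm=0$. Now (\ref{eqn_rankone}) excludes $e=\pm1$, so $\xi$ is nondegenerate.

By Theorem \ref{thm_noncompact} and the proof of Lemma \ref{lem_orbit} (1), each component of the open set where $A|_{\fm_2}\ne\pm2$ is open in an orbit of a symmetric subgroup. The spectrum of $A|_{\fm_2}$ is constant on such a component, so the component is closed and equals $N$. If the open set is empty, we have (2).

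For the last claim, let $b_s$ be the Busemann functions of the points of a regular horizontal curve, normalized to vanish at $p_0$. Put $\Phi(p,s)=b_s(p)+h(s)$, where $h'(0)=0\ne h''(0)$. Near $p_0$, solve $\partial_s\Phi=0$ for $s=s(p)$ and set $f(p)=\Phi(p,s(p))$. Then $\nabla f=\nabla b_{s(p)}$. So the level set of $f$ through $p_0$, with normal $-\nabla f$, satisfies (2). Its shape operator is
$$A=\Lambda-\frac{w\otimes w}{\partial_s^2\Phi},\qquad w=\nabla\partial_sb_s .$$
The vector $w$ is nonzero and tangent to the level set, and $ds(w)\ne0$. The derivative of $\tr A$ along $w$ at $p_0$ is thus a nonconstant affine function of $h'''(0)$.
\end{proof}

\begin{Rem}
Murphy's conjecture \cite{Murphy} also predicts that the curvature-adapted hypersurfaces of $\OO H^2$ are homogeneous tubes or horospheres. Theorem \ref{thm_hyperbolic} disproves this. It also shows that the assumption of constant principal curvatures cannot be dropped from Berndt's classification in $\HH H^n$ \cite{Berndt}.
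\end{Rem}

\section{Examples: Hypersurfaces with Special Normal Vectors}\label{sec_example}

We return to the compact type and show that the definition of generic vectors cannot be relaxed. The construction extends the correspondence between hypersurfaces of spheres and Lagrangian submanifolds of quadrics \cite{Palmer}, and that between Hopf hypersurfaces and complex submanifolds of $\C P^n$ \cite{CR}.

\begin{Prop}
Let $M$ be irreducible and let $\xi\in\fm$ be a special unit vector with adjoint orbit $\cO$. Then there are curvature-adapted hypersurfaces with unit normal in $\cO$ which are not locally invariant under any symmetric subgroup.
\end{Prop}
\begin{proof}
Call a submanifold $S\subset\cO$ {\it adapted} if each tangent space has the form $P=\sum P_\lambda$, with $\fq_\lambda=P_\lambda\oplus IP_\lambda$ orthogonally. We first show that an adapted germ at $\xi$ is the image of the unit normal of a curvature-adapted hypersurface.

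Let $\tilde S$ be the preimage of $S$ under the submersion $\Gamma:G\cdot\xi\to\cO$, where $G\cdot\xi\subset TM$. Its tangent space is
$$(\fm_0\times0)\oplus\sum_{\lambda>0}\{(x,y)\in\fm_\lambda\times\fm_\lambda\mid y-\lambda Ix\in P_\lambda\}.$$
Since $P_\lambda\perp IP_\lambda$, this space is Lagrangian for $\langle x,y'\rangle-\langle y,x'\rangle$. It is transversal to the fibers of $TM$ at the velocity vector of $\Exp(t\xi)$ if $P\cap e^{t\ad_\xi}\fm=0$. This holds for $t$ outside a discrete set. There $\tilde S$ is locally the graph of a unit gradient field. The unit normal of a level set maps onto a neighborhood of $\xi$ in $S$. As $\omega$ vanishes on the cone over $S$, the level set is curvature-adapted by Lemma \ref{lem_gauss}.

If this hypersurface is locally $H$-invariant, then $S$ is open in $\cO\cap\fp$ near $\xi$, and $\sigma$ is determined by $T_\xi S$. So it suffices to find distinct adapted germs with the same tangent space. Taking products, we may assume that $\fg$ is simple.

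If $\ad_\xi^2$ has only one nonzero eigenvalue, every Lagrangian submanifold of $\cO$ is adapted. Darboux's theorem then provides the germs.

Otherwise $\cO$ is a complex contact manifold with contact distribution $W$ \cite{Wolf1}. We use a circle bundle construction familiar from twistor theory. Let $\Sigma\subset\cO$ be a holomorphic Legendrian submanifold, and put
$$S=\{Z\in\fq_2(\zeta)\mid\zeta\in\Sigma,\ |Z|=|\zeta|\}\subset\cO .$$
With $T=T_\zeta\Sigma$ and $j=\ad_Z|_W$, we have $W=T\oplus jT$ orthogonally. The infinitesimal motions of the pair $(\zeta,Z)$ are induced by the elements of $T\oplus\R\zeta$. So $S$ is immersed, with
$$T_ZS=jT\oplus\R[\zeta,Z].$$
For the vector $Z$, we have $\fq_1=W$ with complex structure $j$, and $\fq_2$ is spanned by $\zeta$ and $[\zeta,Z]$. Hence $S$ is adapted. The space $T_ZS$ determines $\pm\zeta$, so the germ of $S$ determines that of $\Sigma$. By the holomorphic Darboux theorem, there are infinitely many Legendrian germs with a given tangent space.
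\end{proof}

\end{document}
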